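\documentclass{amsart}
\title[A short proof of the period interpretation]{A short proof of the period
interpretation of multizeta values for $\FF_q[t]$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\TT}{{\mathbb{T}}}
\newcommand{\EE}{{\mathcal{E}}}
\newcommand{\pp}{\tilde{\pi}}
\DeclareMathOperator{\diag}{diag}

\newtheorem{Theorem}{Theorem}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Anderson and Thakur
that realizes each multizeta value of depth $r$ in the inverse period matrix
of an explicit mixed Carlitz-Tate $t$-motive of rank $r+1$ over $\FF_q[t]$.
The functions interpolating the power sums turn out to be polynomials in
$T,\Omega(T),\Omega(T^q),\dots$. This makes convergence immediate and reduces
the interpolation to Lagrange's formula.
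\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

The multizeta values for $\FF_q[t]$ were introduced by Thakur
\cite[Sec.~5.10]{T2}. Anderson and Thakur \cite[Theorem~1]{AT2} found them in
the inverse period matrices of explicit iterated extensions of tensor powers
of the Carlitz motive. Much of the transcendence theory of these values starts
from that theorem; see for example Chang \cite{Cha}.

The proof in \cite{AT2} solves a triangular difference equation and takes its
arithmetic input from \cite[3.7]{AT1}. That input is an interpolation formula
for power sums, in terms of certain polynomials $H_n$ and an entire function
$\Omega$, together with a bound on the degree of $H_n$. To get the formula, one
forms binomial coefficients from the Carlitz exponential and logarithm,
evaluates them by means of the Carlitz module, rewrites them so as to isolate
their dependence on the degree, and takes a logarithmic derivative. The degree
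bound then makes the solution converge, and \cite[Prop.~3.1.3]{ABP} continues it
to an entire function. The later treatments that we know, such as
\cite{Cha, CGM, GN}, quote the same input. A different route to
polylogarithm formulas in depth one \cite{APT} passes through a
log-algebraicity theorem in several variables.

We prove the theorem from the definitions, with the same motive and the same
gamma factors. There are three steps.
(i) The identity
$$\Omega(T^{q^i})=(T^{q^i}-t^q)\cdots(T^{q^i}-t^{q^i})\,\Omega(T)^{q^i}$$
shows that $H_{s-1}\Omega^s$ is a polynomial over $\FF_q[T]$, without constant
term, in the functions $\Omega(T^{q^i})$. Its twists therefore tend to zero on
every disc, because those of $\Omega$ do.
(ii) Up to normalization, the $d$-th twists of the functions $\Omega(T^{q^i})$
specialize at $T=t$ to the weights of Lagrange interpolation at
$t,t^q,\dots,t^{q^d}$. This gives the power sums.
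(iii) One matrix product solves the difference equation.

Thus the Carlitz module, its exponential and logarithm, the degree bound and
the analytic continuation all drop out. The whole proof is in
\ref{sub:Omega}--\ref{sub:Periods}, and it quotes nothing from function field
arithmetic. In Section~3 we read off a few complements. One of them realizes
the degenerate multizeta values of \cite{AT2} without the inseparable base
extension used there.

Several ingredients are old. The polynomials $H_n$ and the motive are those of
\cite{AT1, AT2}. Formula \eqref{eq:Product} below is a rewriting of a formula of
Carlitz \cite{Ca}, and we pass from it to power sums by a logarithmic
derivative, as Carlitz and Anderson-Thakur do. The polynomials $P_s$ below are
rescaled Goss polynomials (see \cite[\S3]{Ge}), and the divisibility in
\ref{subsub:Integral} is a standard property of Carlitz factorials.
Interpolation at the points $t^{q^j}$ appears in Newton's form in Thakur
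\cite[0.3.5]{T1}, and through Vandermonde matrices in Papanikolas
\cite[\S4]{P}, whose formulas include our \eqref{eq:Lagrange}. A finite-product
version of the identity in (i) occurs in Chen's evaluation of special $H_n$
\cite[proof of Theorem~3.3]{Che}. Infinite products of twisted matrices are a
familiar source of trivializations; see Khaochim and Papanikolas \cite{KP}.
What we believe to be new is the expression \eqref{eq:Key} for
$H_{s-1}\Omega^s$, and its use to settle convergence and interpolation together.

\section{Multizeta values and $t$-motives over $\FF_q[t]$}

This section recalls the definitions, with the normalizations of \cite{AT2}.

\subsection{Notation}
$$\begin{array}{rcl}
q&=&\mbox{a prime power}\\
T,\tilde{t}&=&\mbox{independent variables over $\FF_q$}\\
t&=&-\tilde{t}^{q-1}\\
t_j&=&t^{q^j}\\
A,\ K&=&\FF_q[t],\ \FF_q(t)\\
A_{d+}&=&\mbox{the set of monic elements of $A$ of degree $d$}\\
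a(T)&=&\mbox{the result of replacing $t$ by $T$ in $a\in A$}\\
\CC_\infty&=&\mbox{a completed algebraic closure of $\FF_q((1/\tilde{t}))$}\\
\bar K&=&\mbox{the algebraic closure of $K$ in $\CC_\infty$}\\
\TT&=&\mbox{the series in $\CC_\infty[[T]]$ converging for $|T|\leq 1$}\\
\EE&=&\mbox{the series in $\CC_\infty[[T]]$ converging everywhere}\\
D_i&=&\prod_{j=0}^{i-1}(t_i-t_j)\\
G_i&=&\prod_{j=1}^{i}(T^{q^i}-t_j)
\end{array}$$
Empty products are $1$, so that $D_0=G_0=1$.

\subsection{Power sums and multizeta values}
For $d\geq 0$ and positive integers $s,s_1,\dots,s_r$, put
$$S_d(s)=\sum_{a\in A_{d+}}\frac{1}{a^s},\qquad
\zeta(s_1,\dots,s_r)=\sum_{d_1>\cdots>d_r\geq 0}S_{d_1}(s_1)\cdots S_{d_r}(s_r).$$

\subsection{Carlitz gamma and the polynomials $H_n$}
If $n=\sum n_iq^i$ with $0\leq n_i<q$, put $\Gamma_{n+1}=\prod D_i^{n_i}\in A$.
The {\em Anderson-Thakur polynomials} are defined by
\begin{equation}\label{eq:H}
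\sum_{n\geq 0}\frac{H_n}{\Gamma_{n+1}(T)}\,x^n
=\Bigl(1-\sum_{i\geq 0}\frac{G_i}{D_i(T)}\,x^{q^i}\Bigr)^{-1}.
\end{equation}
We check in \ref{sub:P} that they are indeed polynomials.

\subsection{Twisting}
For $f=\sum f_mT^m$ and $n\in\ZZ$, the $n$-th twist is
$f^{(n)}=\sum f_m^{q^n}T^m$. Matrices are twisted entry by entry. In the
expression $f^{(n)}(y)$ we twist first and then put $T=y$. Thus
\begin{equation}\label{eq:Frobenius}
f^{(i)}(T^{q^i})=f(T)^{q^i}\qquad(i\geq 0).
\end{equation}
The ring $\EE$ is complete for the family of multiplicative norms
$\|f\|_\rho=\max_m|f_m|\rho^m$, $\rho>0$. Twisting, the substitutions
$T\mapsto T^{q^i}$, and evaluation at a point are continuous ring homomorphisms
on $\EE$. The first two commute with each other.

\subsection{Motives and periods}
Let $\Phi$ be an $n\times n$ matrix over $A[T]$ whose determinant is a power of
$T-t$. The {\em (dual) $t$-motive over $A$} of rank $n$ defined by $\Phi$ is the
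module of row vectors $\bar K[T]^n$ with the operator $\sigma v=v^{(-1)}\Phi$.
The $1\times 1$ matrix $(T-t)^w$ defines the tensor power $C^{\otimes w}$ of the
Carlitz motive. As in \cite{AT2}, the trivial motive $C^{\otimes 0}$ is allowed.

A {\em trivialization} is a matrix $\Psi\in \mathrm{GL}_n(\TT)$ with
$\Psi^{(-1)}=\Phi\Psi$. The ones we construct have entries in $\EE$ and are
invertible at $T=t$. The {\em period matrix} is then $\Psi(t)^{-1}$.

\section{Period interpretation}

\subsection{The function $\Omega$}\label{sub:Omega}
Put
$$\Omega=\tilde{t}^{-q}\prod_{j\geq 1}(1-T/t_j)\in\EE,\qquad \pp=1/\Omega(t).$$
Since $\|\tilde t^q\Omega-1\|_1<1$, the function $\Omega$ is a unit of $\TT$.

\subsubsection{}\label{subsub:Decay}
We have $\Omega^{(d)}=\tilde{t}^{-q^{d+1}}\prod_{j>d}(1-T/t_j)$. Hence
$\Omega^{(d)}(t_i)=0$ for $i>d$. Moreover
$\|\Omega^{(d)}\|_\rho=|\tilde t|^{-q^{d+1}}$ as soon as $|t_{d+1}|\geq\rho$, so
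$\Omega^{(d)}\to 0$ in $\EE$ as $d\to\infty$.

\subsubsection{}
The same product gives $\Omega^{(-1)}/\Omega=\tilde t^{q-1}(1-T/t)=T-t$.
Twisting and iterating, we get
\begin{equation}\label{eq:Functional}
\Omega^{(m)}=\Omega^{(n)}\prod_{m<j\leq n}(T-t_j)\qquad(-1\leq m\leq n).
\end{equation}
Take $(m,n)=(0,i)$, replace $T$ by $T^{q^i}$, and use \eqref{eq:Frobenius}.
The result is
\begin{equation}\label{eq:Dilation}
\Omega(T^{q^i})=G_i\,\Omega^{q^i}.
\end{equation}

\subsection{The polynomials $P_s$}\label{sub:P}
Replace the $G_i$ in \eqref{eq:H} by indeterminates $X_0,X_1,\dots$, and define
$P_s=P_s(T;(X_i)_i)$ by
\begin{equation}\label{eq:P}
\sum_{s\geq 1}\frac{P_s}{\Gamma_s(T)}\,x^{s-1}
=X_0\Bigl(1-\sum_{i\geq 0}\frac{X_i}{D_i(T)}\,x^{q^i}\Bigr)^{-1}.
\end{equation}

\subsubsection{}\label{subsub:Integral}
By the geometric series, $P_s$ is a finite $\FF_q$-linear combination of terms
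$$\frac{\Gamma_s(T)}{\prod_i D_i(T)^{m_i}}\;X_0\prod_i X_i^{m_i},
\qquad \sum_i m_iq^i=s-1.$$
Each of these fractions lies in $\FF_q[T]$. Indeed, if some $m_i\geq q$, lower
$m_i$ by $q$ and raise $m_{i+1}$ by $1$. Since $D_{i+1}=(t_{i+1}-t)D_i^q$, this
replaces $\prod D_i^{m_i}$ by a multiple of itself. After finitely many such
carries the $m_i$ are the digits of $s-1$, and the product is $\Gamma_s$.

So $P_s$ lies in $X_0\,\FF_q[T,X_0,X_1,\dots]$, and it is homogeneous in the
sense that
\begin{equation}\label{eq:Homogeneous}
P_s\bigl(T;(u^{q^i}X_i)_i\bigr)=u^sP_s\bigl(T;(X_i)_i\bigr).
\end{equation}

\subsubsection{}\label{subsub:Key}
Since $G_0=1$, we have $H_{s-1}=P_s(T;(G_i)_i)$. In particular
$H_{s-1}\in\FF_q[t^q,T]$, that is, $H_{s-1}^{(-1)}\in A[T]$. Now
\eqref{eq:Dilation} and \eqref{eq:Homogeneous}, with $u=\Omega$, give the formula
on which the proof rests:
\begin{equation}\label{eq:Key}
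F_s:=H_{s-1}\Omega^s=P_s\bigl(T;\Omega(T),\Omega(T^q),\Omega(T^{q^2}),\dots\bigr).
\end{equation}
Twisting fixes $\FF_q[T]$, and so
\begin{equation}\label{eq:KeyTwisted}
F_s^{(d)}=P_s\bigl(T;(\Omega^{(d)}(T^{q^i}))_i\bigr).
\end{equation}
As $P_s$ is divisible by $X_0$, it follows from \ref{subsub:Decay} that
$F_s^{(d)}\to 0$ in $\EE$ as $d\to\infty$.

\subsection{Power sums by Lagrange interpolation}\label{sub:Interpolation}
Fix $d\geq 0$, and put
$$c_i=\pp^{q^i}\,\Omega^{(d)}(t_i)/D_i\qquad(i\geq 0).$$

\subsubsection{}
For $i>d$ we have $c_i=0$ by \ref{subsub:Decay}. For $i\leq d$, formulas
\eqref{eq:Frobenius} and \eqref{eq:Functional} give
$\pp^{-q^i}=\Omega^{(i)}(t_i)=\Omega^{(d)}(t_i)\prod_{i<j\leq d}(t_i-t_j)$, whence
$$c_i=\prod_{0\leq j\leq d,\ j\neq i}(t_i-t_j)^{-1}.$$
Let $a\in A_{d+}$. The polynomial $a(T)$ takes the value $a^{q^i}$ at $t_i$.
Comparing the coefficients of $T^d$ in its Lagrange interpolation formula at
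$t_0,\dots,t_d$, we find
\begin{equation}\label{eq:Lagrange}
1=\sum_{i=0}^d c_i\,a^{q^i}.
\end{equation}
Therefore
\begin{equation}\label{eq:Product}
\prod_{a\in A_{d+}}\Bigl(1-\frac xa\Bigr)=1-\sum_{i\geq 0}c_i\,x^{q^i},
\end{equation}
because both sides have degree $q^d$ and they agree at the $q^d+1$ points of
$A_{d+}\cup\{0\}$.

\subsubsection{}
The negative of the logarithmic derivative of \eqref{eq:Product} is
$$\sum_{s\geq 1}S_d(s)\,x^{s-1}=\sum_{a\in A_{d+}}\frac{1}{a-x}
=c_0\Bigl(1-\sum_{i\geq 0}c_i\,x^{q^i}\Bigr)^{-1}.$$
The right side is that of \eqref{eq:P} at $T=t$ and
$X_i=D_ic_i=\pp^{q^i}\Omega^{(d)}(t_i)$. By \eqref{eq:Homogeneous} and
\eqref{eq:KeyTwisted}, the coefficients of $x^{s-1}$ give
\begin{equation}\label{eq:Interpolation}
\Gamma_sS_d(s)=\pp^sP_s\bigl(t;(\Omega^{(d)}(t_i))_i\bigr)=\pp^sF_s^{(d)}(t).
\end{equation}

\subsection{The motive and its periods}\label{sub:Periods}

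\subsubsection{}\label{subsub:Motive}
Fix positive integers $s_1,\dots,s_r$. Put $w_j=s_j+\cdots+s_r$, with
$w_{r+1}=0$. Writing $e_{ik}$ for the matrix units of size $r+1$, put
$$Q=1+\sum_{j=1}^rH_{s_j-1}\,e_{j+1,j},\qquad
\Phi=Q^{(-1)}\diag\bigl((T-t)^{w_1},\dots,(T-t)^{w_{r+1}}\bigr).$$
This is the matrix $\Phi$ of \cite[2.5.1, 2.5.6]{AT2}. By \ref{subsub:Key} its
entries lie in $A[T]$. It is lower triangular with diagonal entries
$(T-t)^{w_j}$. So it defines a motive over $A$ of rank $r+1$, which is an
iterated extension of the $C^{\otimes w_j}$.

\subsubsection{}\label{subsub:Product}
Put $\Lambda=\diag(\Omega^{w_1},\dots,\Omega^{w_{r+1}})$ and
$$U=\Lambda^{-1}Q\Lambda=1+\sum_{j=1}^rF_{s_j}\,e_{j+1,j}.$$
The matrix $UU^{(1)}\cdots U^{(n)}$ is lower triangular with ones on the
diagonal. For $i>k$, the only product of matrices $e_{j+1,j}$ with a nonzero
$(i,k)$ entry is $e_{i,i-1}\cdots e_{k+1,k}$. Hence
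\begin{equation}\label{eq:Entries}
\bigl(UU^{(1)}\cdots U^{(n)}\bigr)_{ik}
=\sum_{n\geq d_k>\cdots>d_{i-1}\geq 0}F_{s_k}^{(d_k)}\cdots F_{s_{i-1}}^{(d_{i-1})}.
\end{equation}
By \ref{subsub:Key}, in each norm $\|\cdot\|_\rho$ all the factors on the right
are bounded, and the first tends to $0$ as $d_k\to\infty$. So the product
$L=UU^{(1)}U^{(2)}\cdots$ converges to a matrix over $\EE$, and $L=UL^{(1)}$.

\subsubsection{}\label{subsub:Psi}
Put $\Psi=\Lambda L$. Its determinant is a power of $\Omega$, so $\Psi$ is
invertible over $\TT$ and at $T=t$. From $\Psi=\Lambda UL^{(1)}=Q\Lambda L^{(1)}$
and $\Omega^{(-1)}=(T-t)\Omega$ we get
$$\Psi^{(-1)}=Q^{(-1)}\Lambda^{(-1)}L=\Phi\Psi.$$
Finally $\Psi_{ik}(t)=\pp^{-w_i}L_{ik}(t)$, and for $i>k$ formulas
\eqref{eq:Interpolation} and \eqref{eq:Entries} give
$$L_{ik}(t)=\pp^{w_i-w_k}\,\Gamma_{s_k}\cdots\Gamma_{s_{i-1}}\,
\zeta(s_k,\dots,s_{i-1}).$$
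This completes the proof of the following.

\begin{Theorem}[Anderson-Thakur]
The matrix $\Phi$ of \ref{subsub:Motive} defines a dual $t$-motive over $A$ of
rank $r+1$, an iterated extension of
$C^{\otimes w_1},\dots,C^{\otimes w_r},C^{\otimes 0}$. It has a trivialization
$\Psi$ with entire entries. The inverse $\Psi(t)$ of its period matrix is lower
triangular, with $\Psi_{kk}(t)=\pp^{-w_k}$ and
$$\Psi_{ik}(t)=\frac{\Gamma_{s_k}\cdots\Gamma_{s_{i-1}}\,
\zeta(s_k,\dots,s_{i-1})}{\pp^{s_k+\cdots+s_r}}\qquad(1\leq k<i\leq r+1).$$
In particular, the bottom left entry is
$\Gamma_{s_1}\cdots\Gamma_{s_r}\zeta(s_1,\dots,s_r)/\pp^{s_1+\cdots+s_r}$.
\end{Theorem}

\subsubsection{Remarks}
(i) For $s\leq q$ we have $P_s=X_0^s$ and $F_s=\Omega^s$. The first nontrivial
case of \eqref{eq:Key} is
$$H_q\Omega^{q+1}=(T^q-T)\,\Omega(T)^{q+1}+\Omega(T)\,\Omega(T^q).$$

(ii) In \cite[2.4.1]{AT2}, $H_{s-1}$ is also described as the only element of
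$A[T]$ for which \eqref{eq:Interpolation} holds for all $d$. To see the
uniqueness, write the difference of two such elements as $h(t,T)$, with $h$ a
polynomial in two variables over $\FF_q$. Since $\Omega^{(d)}(t)\neq 0$, the
polynomial $h(Y,t)\in K[Y]$ vanishes at every $t_d$, and so $h=0$.

\section{Complements}

\subsection{The degree bound}
The estimate on $H_n$, which we did not need, follows from \eqref{eq:Key}. Each
$\Omega(T^{q^i})$ has the same norm $\|\Omega\|_1=|t|^{-q/(q-1)}<1$. Hence
$\|H_{s-1}\Omega^s\|_1\leq\|\Omega\|_1$, which says that
$\deg_tH_n\leq nq/(q-1)$.

\subsection{The period matrix itself}
Define $\zeta^\star$ like $\zeta$, but with weak inequalities between the
degrees. For $i>k$, the $(i,k)$ entry of $U^{-1}$ is
$(-1)^{i-k}F_{s_k}\cdots F_{s_{i-1}}$. Expanding
$\Psi^{-1}=\cdots(U^{-1})^{(2)}(U^{-1})^{(1)}U^{-1}\Lambda^{-1}$ and using
\eqref{eq:Interpolation}, we find that the $(i,k)$ entry of the period matrix is
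$$(-1)^{i-k}\,\pp^{w_i}\,\Gamma_{s_k}\cdots\Gamma_{s_{i-1}}\,
\zeta^\star(s_{i-1},\dots,s_k).$$
This is the known closed form (see \cite{GN}) of the entries described
recursively in \cite[2.5.8]{AT2}.

\subsection{Degenerate multizeta values}

\subsubsection{}
Let $I\subset\{1,\dots,r-1\}$. Cutting $\{1,\dots,r\}$ after each element of $I$
divides it into consecutive blocks $B_1,\dots,B_m$, where $m=\#I+1$. The
degenerate multizeta value of \cite[1.3.5]{AT2} is
$$\zeta_I(s_1,\dots,s_r)=\sum_{d_1>\cdots>d_m\geq 0}\ \prod_{l=1}^m\
\prod_{j\in B_l}S_{d_l}(s_j).$$
In \cite{AT2} it is realized after adjoining a $q$-power root of $t$ to $A$.

\subsubsection{}
One can stay over $A$ by multiplying within each block. Put
$$b_l=\sum_{j\in B_l}s_j,\qquad h_l=\prod_{j\in B_l}H_{s_j-1}\in\FF_q[t^q,T].$$
Then $h_l\Omega^{b_l}=\prod_{j\in B_l}F_{s_j}$. Its twists tend to $0$ in $\EE$,
and by \eqref{eq:Interpolation} its $d$-th twist takes the value
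$\pp^{-b_l}\prod_{j\in B_l}\Gamma_{s_j}S_d(s_j)$ at $T=t$. So the construction
in \ref{sub:Periods} applies with the $m$ pairs $(b_l,h_l)$ in place of the $r$
pairs $(s_j,H_{s_j-1})$. It gives a motive over $A$ of rank $m+1$ whose inverse
period matrix has bottom left entry
$$\Gamma_{s_1}\cdots\Gamma_{s_r}\,\zeta_I(s_1,\dots,s_r)/\pp^{s_1+\cdots+s_r}.$$

\end{document}
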